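\documentclass[a4paper,12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\numberwithin{equation}{section}
\newcommand{\prt}{\partial}
\newcommand{\F}{{\mathcal F}}
\newcommand{\Lk}{{\mathcal L}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\R}{{\mathbb R}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{{\Large\bf A short proof of the Painlev\'e representation of the Tracy-Widom$_\beta$ distribution for $\beta=6$}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Rumanov expressed the Tracy-Widom distribution for $\beta=6$ through the Hastings-McLeod solution of Painlev\'e II and a second order ordinary differential equation (ODE), or equivalently a linear system of three ODEs. We give a short proof of his theorem. The Fokker-Planck operator for $\beta=6$ preserves the span of the known $\beta=2$ solution and its two first derivatives, and on this span the Fokker-Planck equation is Rumanov's system. It\^o's formula then shows that the $\beta=6$ solution lies in the span. No asymptotic analysis of the system is needed. The same argument gives a linear system of $\beta/2$ ODEs for every even $\beta$.
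\end{abstract}

\section{Introduction and main result}

The Tracy-Widom distribution $F_{TW}^{(\beta)}$ is the limit law of the rescaled largest eigenvalue in the Gaussian beta ensemble~\cite{RRV}. For $\beta=1,2,4$, Tracy and Widom~\cite{TW1,TW2} wrote it in terms of Painlev\'e II. For general $\beta$, Bloemendal and Vir\'ag~\cite{BV} characterized it by a Fokker-Planck equation. Put $\kappa=\beta/2$ and multiply their time and space variables by $\kappa^{2/3}$ and $\kappa^{1/3}$, respectively. The equation becomes
\begin{equation}\label{FP}
\Lk_\kappa\F=0,\qquad \Lk_\kappa=\kappa\prt_t+\prt_{xx}+(t-x^2)\prt_x .
\end{equation}
It has a unique bounded solution $\F(t,x)$ such that
\begin{equation}\label{BC}
\F\to1 \ \text{ as } t,x\to+\infty,\qquad \F\to0 \ \text{ as } x\to-\infty \text{ with $t$ bounded above},
\end{equation}
and this solution gives the Tracy-Widom distribution by
\begin{equation}\label{F0}
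\F_0(t)=\lim_{x\to+\infty}\F(t,x),\qquad F_{TW}^{(\beta)}(t)=\F_0(\kappa^{2/3}t).
\end{equation}

Let $q$ be the Hastings-McLeod solution of $q''=2q^3+tq$, fixed by $q(t)\sim\mathrm{Ai}(t)$ as $t\to+\infty$. It is smooth and positive on $\R$~\cite{HM}. We write
\begin{equation}\label{notation}
u=(q')^2-tq^2-q^4=\int_t^\infty q^2\,ds>0,\qquad F_2=\exp\left(-\int_t^\infty u\,ds\right),\qquad r=\frac{q'}{q}.
\end{equation}

Rumanov constructed Lax pairs for eq.~\eqref{FP} for all integer $\kappa$ in~\cite{R1}. In~\cite{R2} he obtained the theorem below by reducing the resulting seven nonlinear ODEs for $\kappa=3$ with the help of three first integrals. Grava, Its, Kapaev and Mezzadri~\cite{GIKM} isolated the heuristic steps of that derivation. They showed that his Lax pair is gauge equivalent to the standard one for Painlev\'e II, and verified the conditions \eqref{BC} assuming a conjecture about an auxiliary nonlinear system. Li~\cite{Li} substituted their expression for $\F$ directly into eq.~\eqref{FP} and linearized the auxiliary system. He then constructed its solutions by iteration near $t=+\infty$ and studied which of them make $\F$ bounded in the whole plane. Its and Prokhorov~\cite{IP} approach the problem through a $6\times6$ Riemann-Hilbert problem, and regard the unique global solvability of the auxiliary system with prescribed asymptotics as still open.

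We prove Rumanov's result in the following form. The last assertion is an addition to the statement in~\cite{R2}, and specifies which solution occurs.

\begin{theorem}\label{main}
Let $\kappa=3$, so that $F_{TW}^{(6)}(t)=\F_0(3^{2/3}t)$. Then $\F_0>0$ and
\begin{equation}\label{logder}
3(\ln\F_0)'=u-\frac{q^2}{u}+\eta ,
\end{equation}
where $\eta$ is a smooth solution on $\R$ of
\begin{equation}\label{eta}
9\eta''+9\eta\eta'+\eta^3-4(3\Gamma'+t)\eta-8\Gamma''-2=0,\qquad \Gamma=\frac{q^2}{u}-u .
\end{equation}
Equivalently, $\eta-q^2/u=\nu/\mu_-$, where $(\mu_+,\mu_-,\nu)$ solves the linear system
\begin{equation}\label{sys}
\begin{aligned}
3q^2\mu_+'&=(q^2)'\mu_+-q^2\nu,\\
3q^2\mu_-'&=-(q^2)'\mu_-+q^2\nu,\\
3q^2\nu'&=2q^4\mu_--2u\mu_+ .
\end{aligned}
\end{equation}
Moreover, $\F_0=(q^2F_2)^{1/3}\mu_-$, and $(\mu_+,\mu_-,\nu)$ is the limit as $T\to+\infty$ of the solutions with
\begin{equation}\label{data}
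\mu_+(T)=\nu(T)=0,\qquad \mu_-(T)=\bigl(F_2(T)/q(T)\bigr)^{2/3}.
\end{equation}
\end{theorem}

The proof rests on two observations. First, if $F_2f$ is the solution of \eqref{FP}, \eqref{BC} for $\kappa=1$, then $\Lk_3$ maps combinations of $f,f_t,f_x$ with coefficients depending on $t$ to combinations of the same kind. The functions $\mu_-,\nu,\mu_+$ are, up to explicit factors, these coefficients. Second, we impose data at a finite time $T$ and let the underlying diffusion take the limit $T\to+\infty$. The limit stays in a finite dimensional space, so no solution of \eqref{sys} has to be constructed or estimated at $t=\pm\infty$.

Several ideas are borrowed. Solving eq.~\eqref{FP} by combinations of the Painlev\'e II wave functions goes back to~\cite{BV} for $\kappa=1,2$. For $\kappa=3$ our span is the one used, in another basis, in~\cite{GIKM,Li}. Identifying a solution by a martingale is the uniqueness argument of~\cite{BV}. The choice of basis and the passage from finite $T$ are what shorten the proof. We do not use the results of~\cite{R1,R2,GIKM,Li}, and we do not discuss the tail expansions studied there.

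The paper is organized as follows. Section 2 states the two known facts that we need and derives bounds on $f$. Section 3 obtains the system \eqref{sys}. Section 4 identifies $\F$ and derives eq.~\eqref{eta}. The Appendix, which is not needed for Theorem~\ref{main}, treats the other integer values of $\kappa$.

\section{The diffusion and the Lax pair for $\kappa=1$}

{\bf The diffusion} (\cite[Theorem 1.7]{BV}, based on~\cite{RRV}). Let $W$ be a standard Brownian motion and let
\begin{equation}\label{SDE}
dX_s=\kappa^{-1}(s-X_s^2)\,ds+\sqrt{2/\kappa}\;dW_s,\qquad X_t=x .
\end{equation}
Almost surely, either $X$ explodes to $-\infty$ at a finite time $\zeta$, or $\zeta=\infty$ and $X_s\to+\infty$ as $s\to\infty$. The bounded solution of \eqref{FP}, \eqref{BC} is
\begin{equation}\label{survive}
\F(t,x)={\mathbb P}(\zeta=\infty).
\end{equation}

\medskip
\noindent{\bf The case $\kappa=1$} (\cite[Theorem 1.9]{BV} and \cite[Lemma 1.4]{Baik}, going back to~\cite{BR}; in~\cite{Baik} the signs of $q$ and $g$ are reversed). For $\kappa=1$ the bounded solution of \eqref{FP}, \eqref{BC} is $P(t,x)=F_2(t)f(t,x)$. Here $f$ and a second function $g$ are smooth on $\R^2$ and satisfy the Lax pair
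\begin{align}
f_t&=qg, & g_t&=qf-xg, \label{Lt}\\
f_x&=q^2f-(qx+q')g, & g_x&=(q'-qx)f+(x^2-t-q^2)g, \label{Lx}
\end{align}
together with
\begin{equation}\label{refl}
g(t,x)=e^{x^3/3-tx}f(t,-x),\qquad \lim_{x\to+\infty}f(t,x)=1 .
\end{equation}

\medskip
Since $P$ is a probability, $0\le f\le 1/F_2$. Solutions of eq.~\eqref{SDE} driven by the same $W$ do not cross, so $P$ is nondecreasing in $x$, i.e.\ $f_x\ge0$. These inequalities give all the estimates we need. By a strip we mean a set $I\times\R$ with $I$ a compact interval of values of $t$.

\begin{lemma}\label{bounds}
On every strip the functions $f,f_t,f_x$ are bounded, and they tend to $0$ as $x\to-\infty$, uniformly in $t$. For each $t$ there is a sequence $x_n\to+\infty$ along which $(f,f_t,f_x)\to(1,0,0)$.
\end{lemma}

\noindent{\it Proof:} All estimates below are uniform on the strip. As $f$ is nonnegative and bounded, eq.~\eqref{refl} gives $g\ge0$ and $g=O(e^{x^3/3-tx})$. By eq.~\eqref{Lx}, the inequality $f_x\ge0$ reads $(qx+q')g\le q^2f$. Since $q>0$, it follows that $g=O(1/x)$ as $x\to+\infty$. Hence $(1+|x|)g$ is bounded. Now eq.~\eqref{refl}, with $x$ replaced by $-x$, gives $f=O(e^{x^3/3-tx})$ as well. The first claim follows from the expressions for $f_t$ and $f_x$ in eqs.~\eqref{Lt}, \eqref{Lx}.

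As $x\to+\infty$ we have $f\to1$ and $f_t=qg\to0$. The mean value theorem gives $x_n\in(n,n+1)$ with $f_x(t,x_n)=f(t,n+1)-f(t,n)\to0$. $\square$

\section{The linear system for $\kappa=3$}

The Lax pair expresses two second derivatives of $f$ through the first ones:
\begin{align}
f_{tt}&=q'g+q(qf-xg)=f_x+2rf_t, \label{ftt}\\
f_{tx}+xf_x&=qg_x+xf_x=qq'f-(q'x+tq+q^3)g=rf_x+\frac{u}{q^2}f_t . \label{ftx}
\end{align}
Put $K=\Lk_3+u$. Since $\Lk_1(F_2f)=0$ and $F_2'=uF_2$, we have $(\Lk_1+u)f=0$, that is, $Kf=2f_t$. Differentiate this identity in $t$ and in $x$, and use $u'=-q^2$ and eqs.~\eqref{ftt}, \eqref{ftx}. The result is
\begin{equation}\label{closure}
\begin{aligned}
Kf&=2f_t,\\
Kf_t&=2f_{tt}-f_x+q^2f=q^2f+4rf_t+f_x,\\
Kf_x&=2(f_{tx}+xf_x)=\frac{2u}{q^2}f_t+2rf_x .
\end{aligned}
\end{equation}

\begin{lemma}\label{solves}
If $(\mu_+,\mu_-,\nu)$ solves the system \eqref{sys}, then $\Lk_3G=0$ for
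\begin{equation}\label{G}
G=w\,\bigl(q^2\mu_-f-\nu f_t-\mu_+f_x\bigr),\qquad w=(F_2/q^4)^{1/3}.
\end{equation}
\end{lemma}

\noindent{\it Proof:} We have $3w'/w=u-4r$. So $w^{-1}\Lk_3G$ is obtained by applying $K-4r$ to the bracket in eq.~\eqref{G}. By eqs.~\eqref{closure} it equals
\[
q^2\bigl(3\mu_-'+2r\mu_--\nu\bigr)f-\Bigl(3\nu'-2q^2\mu_-+\frac{2u}{q^2}\mu_+\Bigr)f_t-\bigl(3\mu_+'-2r\mu_++\nu\bigr)f_x .
\]
The three coefficients vanish by \eqref{sys}. $\square$

\medskip
Since $q>0$, every solution of the linear system \eqref{sys} extends to all of $\R$. Let $\V$ be the vector space of the corresponding functions \eqref{G} on $\R^2$. Its dimension is at most three. By Lemma~\ref{bounds}, along the sequence $x_n$,
\begin{equation}\label{limit}
G(t,x_n)\to(q^2F_2)^{1/3}\mu_-(t).
\end{equation}
If $\mu_-$ vanishes on an interval, then the second equation in \eqref{sys} gives $\nu=0$ there, and the third gives $\mu_+=0$. So the solution is trivial. In particular, $G$ determines $(\mu_+,\mu_-,\nu)$.

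\section{Tracy-Widom distribution for $\kappa=3$}

Let $G^T\in\V$ correspond to the solution with the data \eqref{data}. These data are chosen so that $G^T(T,x)=F_2(T)f(T,x)=P(T,x)$.

\begin{lemma}\label{converge}
For $\kappa=3$, we have $G^T(t,x)\to\F(t,x)$ as $T\to+\infty$, for every $(t,x)\in\R^2$.
\end{lemma}

\noindent{\it Proof:} Fix $(t,x)$ and $T>t$. Let $X$ solve eq.~\eqref{SDE} with $\kappa=3$, and let $\tau_n$ be the smaller of $T$ and the first time when $|X_s|\ge n$. Since $\Lk_3G^T=0$, It\^o's formula gives
\[
G^T(t,x)={\mathbb E}\,G^T(\tau_n,X_{\tau_n}).
\]
Let $n\to\infty$. If $\zeta>T$, the integrand is eventually $P(T,X_T)$. If $\zeta\le T$, then $X_{\tau_n}\to-\infty$, and the integrand tends to $0$ by Lemma~\ref{bounds}. The same lemma shows that $G^T$ is bounded on $[t,T]\times\R$. Hence
\[
G^T(t,x)={\mathbb E}\bigl[P(T,X_T);\ \zeta>T\bigr].
\]
Now let $T\to+\infty$. If $\zeta<\infty$, the integrand is eventually $0$. If $\zeta=\infty$, then $X_T\to+\infty$ almost surely, and $P(T,X_T)\to1$ by \eqref{BC}. As $0\le P\le1$, the expectation tends to ${\mathbb P}(\zeta=\infty)=\F(t,x)$. $\square$

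\subsection{The logarithmic derivative of $\F_0$}

A finite dimensional space of functions is closed under pointwise limits, because the values at finitely many suitable points serve as coordinates on it. So Lemma~\ref{converge} shows that $\F\in\V$ and that $G^T\to\F$ in $\V$. Thus $\F$ has the form \eqref{G}, and its triple $(\mu_+,\mu_-,\nu)$ is the limit of the solutions with the data \eqref{data}. By eqs.~\eqref{F0} and \eqref{limit},
\begin{equation}\label{F0mu}
\F_0=(q^2F_2)^{1/3}\mu_- .
\end{equation}
If the distribution function $\F_0$ vanished at a point, it would vanish on a half-line. The triple would then be trivial, and $\F_0\equiv0$, which is impossible. Therefore $\F_0>0$ and $\mu_->0$ on $\R$. The second equation in \eqref{sys} now gives
\[
3(\ln\F_0)'=u+2r+3\frac{\mu_-'}{\mu_-}=u+\frac{\nu}{\mu_-}.
\]
This is eq.~\eqref{logder}, with the smooth function $\eta=q^2/u+\nu/\mu_-$.

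\subsection{Equivalence of the system and the ODE (\ref{eta})}

It remains to eliminate two unknowns from \eqref{sys}. Put $\gamma=q^2/u$, so that $\Gamma'=\gamma'+q^2$. Painlev\'e II and \eqref{notation} give
\begin{equation}\label{ids}
r'=t+2q^2-r^2,\qquad 1/\gamma=r^2-t-q^2,\qquad \gamma'=\gamma(2r+\gamma),
\end{equation}
and hence
\begin{equation}\label{gamma2}
\gamma''=\gamma\,(4r^2+2r'+3\gamma'-\gamma^2)=2+3\gamma\gamma'-\gamma^3+(6q^2+4t)\gamma .
\end{equation}
In the variables $y=\gamma^{1/3}\mu_-$, $z=\gamma^{1/3}\nu$, $v=2\gamma^{-2/3}\mu_+$, and with $\sigma=2(r+\gamma)$, the system reads
\[
3y'=\gamma y+z,\qquad 3z'=2q^2y+(2r+\gamma)z-v,\qquad 3v'=-\sigma v-2z/\gamma .
\]
In particular $\eta=\gamma+z/y=3y'/y$. Differentiating the first equation gives
\[
9y''=\alpha y+\sigma z-v,\qquad \alpha=3\gamma'+\gamma^2+2q^2 .
\]
On differentiating once more the terms in $v$ cancel. After substituting $z=3y'-\gamma y$ we obtain
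\begin{equation}\label{third}
27y'''=3Ay'+By,
\end{equation}
where, by eqs.~\eqref{ids} and \eqref{gamma2},
\begin{align*}
A&=\alpha+3\sigma'+\sigma(2r+\gamma)+2/\gamma\\
 &=12\gamma'+2q^2+(6r'+4r^2+2/\gamma)=12\gamma'+12q^2+4t=4(3\Gamma'+t),\\
B&=3\alpha'+\alpha\gamma+2q^2\sigma-\gamma A\\
 &=9\gamma''+8(q^2)'-\bigl(3\gamma\gamma'-\gamma^3+(6q^2+4t)\gamma\bigr)=8\Gamma''+2 .
\end{align*}
Since $27y'''/y=9\eta''+9\eta\eta'+\eta^3$, eq.~\eqref{third} divided by $y$ is eq.~\eqref{eta}.

Conversely, the map $(y,z,v)\mapsto(y,3y',9y'')$ is triangular with diagonal $(1,1,-1)$. So every solution of eq.~\eqref{third} comes from a solution of \eqref{sys}. Taking $y=\exp(\frac13\int\eta\,dt)$, we see that every solution of eq.~\eqref{eta} on an interval has the form $q^2/u+\nu/\mu_-$ there. This completes the proof of Theorem~\ref{main}. $\square$

\section*{Appendix: other integer values of $\kappa$}
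\setcounter{equation}{0}
\renewcommand{\theequation}{A\arabic{equation}}

The authors of~\cite{GIKM} expected the standard Painlev\'e II Lax pair to underlie all even $\beta$. The argument above gives a statement of this kind, which we have not found in the literature. It may be compared with the system of $\beta/2$ linear ODEs found by Qu and Valk\'o~\cite{QV} for the pair correlation function in the bulk. Write $f_j=\prt_t^jf$.

\begin{theorem}
Let $\kappa$ be a positive integer. Then $\F=\sum_{j=0}^{\kappa-1}a_j(t)f_j$ and $\F_0=a_0$ for a solution of the linear system
\begin{equation}\label{gensys}
\kappa a_k'+(\kappa-k)a_{k-1}+\sum_{j=k}^{\kappa-1}\binom jk\bigl(2k\,r^{(j-k)}-u^{(j-k)}\bigr)a_j=0,\qquad 0\le k<\kappa,
\end{equation}
where $a_{-1}=0$. Moreover, $\F_0(t)=\lim_{T\to+\infty}a_0^T(t)$, where $a^T$ is the solution with $a^T(T)=(F_2(T),0,\dots,0)$.
\end{theorem}

\noindent{\it Proof:} Differentiate $\Lk_\kappa f=(\kappa-1)f_1-uf$ in $t$ a total of $j$ times, and use eq.~\eqref{ftt} in the form $f_x=f_2-2rf_1$. This gives
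\begin{align*}
\Lk_\kappa f_j&=(\kappa-1)f_{j+1}-\prt_t^j(uf)-j\,\prt_t^{j-1}(f_2-2rf_1)\\
&=(\kappa-1-j)f_{j+1}+\sum_{k=0}^j\binom jk\bigl(2k\,r^{(j-k)}-u^{(j-k)}\bigr)f_k .
\end{align*}
The first term vanishes for $j=\kappa-1$; this is where we use that $\kappa$ is an integer. Hence $\Lk_\kappa G=0$ for $G=\sum_{j<\kappa}a_jf_j$ whenever \eqref{gensys} holds.

Next we extend Lemma~\ref{bounds}, with all estimates uniform on strips. By eq.~\eqref{Lt}, $f_j$ and $g_j=\prt_t^jg$ are combinations of $f$ and $g$ with coefficients polynomial in $x$. By the proof of Lemma~\ref{bounds}, they tend to $0$ as $x\to-\infty$ and grow at most polynomially as $x\to+\infty$. Suppose that $f_0,\dots,f_j$ are bounded on every strip. For $i\le j$, the equation $\prt_tg_i=-xg_i+\prt_t^i(qf)$ gives
\[
g_i(t,x)=e^{-x}g_i(t-1,x)+\int_0^1e^{-xs}\,\prt_t^i(qf)(t-s,x)\,ds=O(1/x),\qquad x\to+\infty .
\]
So $f_{j+1}=\prt_t^j(qg)=O(1/x)$. By induction all the $f_j$ are bounded on strips, and $G(t,x)\to a_0(t)$ as $x\to+\infty$.

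The proof of Lemma~\ref{converge} now applies with $\kappa$ in place of $3$, and shows that $\sum_j a_j^Tf_j\to\F$ pointwise. Thus $\F$ lies in the finite dimensional space of the functions $G$. On this space $G\mapsto G(t,+\infty)$ is linear and therefore continuous, which gives the last assertion. $\square$

\medskip
For $\kappa=2$, the substitution $a_0=F_2^{1/2}b$, $qa_1=F_2^{1/2}c$ turns \eqref{gensys} into $2b'=-qc$, $2c'=-qb$. We recover the formula $\F_0=F_2^{1/2}\cosh\bigl(\frac12\int_t^\infty q\,ds\bigr)$ of~\cite{TW2} for $\beta=4$.

\begin{thebibliography}{99}

\bibitem{Baik} J.~Baik. Painlev\'e formulas of the limiting distributions for nonnull complex sample covariance matrices. {\it Duke Math. J.} 133 (2006), 205--235; arXiv:math/0504606.

\bibitem{BR} J.~Baik and E.~Rains. The asymptotics of monotone subsequences of involutions. {\it Duke Math. J.} 109 (2001), 205--281.

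\bibitem{BV} A.~Bloemendal and B.~Vir\'ag. Limits of spiked random matrices I. {\it Probab. Theory Related Fields} 156 (2013), 795--825; arXiv:1011.1877.

\bibitem{GIKM} T.~Grava, A.~Its, A.~Kapaev and F.~Mezzadri. On the Tracy-Widom$_\beta$ distribution for $\beta=6$. {\it SIGMA} 12 (2016), 105; arXiv:1607.01351.

\bibitem{HM} S.~Hastings and J.~McLeod. A boundary value problem associated with the second Painlev\'e transcendent and the Korteweg-de Vries equation. {\it Arch. Rational Mech. Anal.} 73 (1980), 31--51.

\bibitem{IP} A.~Its and A.~Prokhorov. On $\beta=6$ Tracy-Widom distribution and the second Calogero-Painlev\'e system. arXiv:2010.06733.

\bibitem{Li} Y.~Li. On the open question of the Tracy-Widom distribution of $\beta$-ensemble with $\beta=6$. arXiv:1812.00522.

\bibitem{QV} Y.~Qu and B.~Valk\'o. On the pair correlation function of the Sine$_\beta$ process. arXiv:2509.15446.

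\bibitem{RRV} J.~Ram\'irez, B.~Rider and B.~Vir\'ag. Beta ensembles, stochastic Airy spectrum, and a diffusion. {\it J. Amer. Math. Soc.} 24 (2011), 919--944.

\bibitem{R1} I.~Rumanov. Classical integrability for beta-ensembles and general Fokker-Planck equations. {\it J. Math. Phys.} 56 (2015), 013508; arXiv:1306.2117.

\bibitem{R2} I.~Rumanov. Painlev\'e representation of Tracy-Widom$_\beta$ distribution for $\beta=6$. {\it Comm. Math. Phys.} 342 (2016), 843--868; arXiv:1408.3779.

\bibitem{TW1} C.~Tracy and H.~Widom. Level-spacing distributions and the Airy kernel. {\it Comm. Math. Phys.} 159 (1994), 151--174.

\bibitem{TW2} C.~Tracy and H.~Widom. On orthogonal and symplectic matrix ensembles. {\it Comm. Math. Phys.} 177 (1996), 727--754.

\end{thebibliography}

\end{document}
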